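\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}

\title[Boundary Harnack in parabolic slit domains]{A short proof of the higher order boundary Harnack inequality in parabolic slit domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Banerjee, Smit Vega Garcia and Zeller that the quotient of two even caloric functions vanishing on a slit with an $H^{k+1+\alpha}$ edge is of class $H^{k+1+\alpha}$ at the edge. The theorem, including its right-hand side, follows by division from one pointwise Schauder estimate, which gains an order when the leading coefficient of the solution is zero. The proof needs no compactness argument, no estimate for the derivatives of the two solutions, and no previous boundary Harnack principle. It also removes the extra regularity in time that was assumed for $k=0$. Smoothness of the regular free boundary in the parabolic Signorini problem with zero obstacle follows.
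\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

By the boundary Harnack principle, two positive harmonic functions that vanish on part of a Lipschitz boundary have a H\"older continuous quotient there, see \cite{CFMS}. De Silva and Savin \cite{DSS15a} found that on a $C^{k,\alpha}$ boundary the quotient is $C^{k,\alpha}$, although dividing the two Schauder expansions gives only $C^{k-1,\alpha}$. They then obtained the same gain at the edge of a slit.

\begin{theorem}[\cite{DSS16}]\label{T:elliptic}
Let $\cP\subset\{x_n=0\}$ be a slit in $B_1\subset\R^n$ whose edge $\Gamma$ is a $C^{k+1,\alpha}$ graph, $k\ge0$, and let $r$ be the distance to $\Gamma$. Suppose that $u$ and $U>0$ are harmonic in $B_1\setminus\cP$, are even in $x_n$ and vanish continuously on $\cP$. Then at each $y\in\Gamma\cap B_{1/2}$ the quotient $u/U$ agrees with a polynomial in $(x_1,\dots,x_{n-1},r)$ up to an error $O(|x-y|^{k+1+\alpha})$, uniformly in $y$.
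\end{theorem}

The parabolic version of \cite{DSS15a} is due to Banerjee and Garofalo \cite{BG}, and that of Theorem \ref{T:elliptic} to Banerjee, Smit Vega Garcia and Zeller \cite[Theorem 3]{BSZ}. The latter result, stated below as Theorem \ref{T:main}, is the subject of this paper. Together with \cite{DGPT} and \cite{PZ}, it shows that the regular free boundary in the parabolic Signorini problem with zero obstacle is $C^\infty$.

\medskip

The proof in \cite{BSZ} follows the plan of \cite{DSS16}. Let $U_0$ be the square root profile of the slit. One first expands $U/U_0$, and then the derivatives of $U$. This makes it possible to compute the heat operator on products $UP$, with $P$ a polynomial, and to approximate $u$ by such products in a second iteration. Both iterations use compactness, and both are repeated for $k=0$ with regularized functions. The boundary Harnack principle of \cite{PS} is also needed.

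A later method, introduced in \cite{TTV}, studies the degenerate equation solved by the quotient. It has been carried out for parabolic equations in domains without slits \cite{AFV}, and for elliptic equations in slit domains at the $C^{1,\alpha}$ level with $\alpha<1/2$ \cite{Z}. Neither result covers Theorem \ref{T:main}. The smoothness of the free boundary has been extended to the fractional heat operator in \cite{HT}.

\medskip

We show that dividing Schauder expansions is enough, provided that one first subtracts a multiple of $U$ from $u$. Choose the constant $b$ so that $(u-bU)/U_0$ tends to zero at a given point of the edge. Then this function has an expansion at that point which is one order longer than that of $U/U_0$, so that
\[
\frac uU=b+\frac{P+O(|X|^{k+1+\alpha})}{S+O(|X|^{k+\alpha})},\qquad P(0)=0,\quad S(0)>0.
\]
Since $P(0)=0$, the error in the denominator contributes only $O(|X|^{k+1+\alpha})$. This removes the second iteration and all the estimates for derivatives of $U$.

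The Schauder expansion itself is built one homogeneous term at a time, by comparison with solutions for a straight slit. There is no compactness argument, and no system of approximating polynomials to be corrected at each scale. Explicit barriers replace the boundary Harnack principle. The cases $k=0$ and $k\ge1$ differ only in the choice of a distance function and in the calculus of Lemma \ref{L:transplant}.

\medskip

Several ideas are borrowed. Lian and Zhang \cite{LZ20,LZ22} observed, in domains without slits, that a solution gains pointwise regularity at a boundary point where its gradient vanishes, and they applied this to free boundaries. The gain in Theorem \ref{T:schauder} is the slit counterpart of their observation. The functions $U_0P$, the barriers made of powers of $U_0$, and the use of a regularized distance for $k=0$ come from \cite{DSS15b,DSS16}. Composing the flat profile with a regularized flattening is also the approach of \cite{DHMT} to elliptic growth estimates. The telescoping sum in Lemma \ref{L:improve} follows Wang's proof of the interior Schauder estimates \cite{W}. Separation of variables and term-by-term expansion are standard at edges and corners, see \cite{K}.

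\medskip

Section \ref{S:notations} fixes the notation and states the results, and Section \ref{S:boundaryHar} proves them. Section \ref{S:HR} recalls how the smoothness of the free boundary follows.

\section{Notation and preliminaries}\label{S:notations}

Fix $n\ge2$, $k\ge0$, $0<\alpha<1$ and $M\ge1$. Positive constants $c,C$ that depend only on these numbers are called universal. We write $X=(x,t)$, with $x=(x',x_n)=(x'',x_{n-1},x_n)\in\R^n$, and we measure distances by $|X|=(|x|^4+t^2)^{1/4}$. The symbol $\nabla$ is the spatial gradient, $H=\Delta-\D_t$, and ``even'' means even in $x_n$. Equations hold in the sense of distributions. Let
\[
\Psi_\lambda=\{|x'|<\lambda,\ |x_n|<2\lambda,\ -\lambda^2<t\le0\},\qquad
A=\big(0,\tfrac32,-\tfrac9{16}(1+\mu)\big)\in\Psi_1,
\]
where $\mu>0$ is fixed once and for all. This is the point $\underline{A_{3/4}}$ of \cite{BSZ}.

The variable $t$ counts twice in the degree of a polynomial and in the order of a derivative. The norm $\|P\|$ of a polynomial is the largest modulus of its coefficients. A function is in $H^{l+\alpha}$ if its derivatives of order at most $l$ are bounded, those of order $l$ are $\alpha$-H\"older for the distance above, and those of order $l-1$ are $\frac{1+\alpha}2$-H\"older in $t$.

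Let $g$ be defined on $\{|x''|<1,\ -1<t\le0\}$, with $\|g\|_{H^{k+1+\alpha}}\le M$. The slit and its edge are
\[
\cP=\{x_n=0,\ x_{n-1}\le g(x'',t)\},\qquad \Gamma=\{x_n=0,\ x_{n-1}=g(x'',t)\}.
\]
Let $d(x',t)$ be the signed distance in $\R^{n-1}$ from $x'$ to the graph of $g(\cdot,t)$, positive above the graph, and put
\[
r=\sqrt{d^2+x_n^2},\qquad U_0=\sqrt{(d+r)/2}.
\]
Since $|d|\le|x_{n-1}-g|$ and $g$ is Lipschitz for our distance,
\begin{equation}\label{e:dist}
r\le C\dist(X,\Gamma),\qquad U_0^2\le C\dist(X,\cP).
\end{equation}

\begin{definition}\label{d:norm}
For $Y=(y',0,t_Y)\in\Gamma$, the norm $\|f\|_{H^{l+\alpha}_{x'tr}(Y)}$ is the least $K$ for which some polynomial $P$ of degree at most $l$ satisfies $\|P\|\le K$ and
\[
|f(X)-P(x'-y',t-t_Y,r)|\le K|X-Y|^{l+\alpha}
\]
on the domain of $f$. The norm on a subset of $\Gamma$ is the supremum of the norms at its points.
\end{definition}

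\begin{theorem}\label{T:main}
Let $u,U\in C(\Psi_1)$ be even, vanish on $\cP$ and satisfy
\[
U>0,\qquad HU=0,\qquad Hu=\frac{U_0}{r}f\qquad\text{in }\Psi_1\setminus\cP.
\]
Suppose that $|u|\le1$, $\|f\|_{H^{k+\alpha}_{x'tr}(\Gamma\cap\Psi_1)}\le1$, $U(A)=1$ and $\sup_{\Psi_{3/4}}U\le M$. Then $u/U$, as a function on $\Psi_{5/8}\setminus\cP$, satisfies
\[
\Big\|\frac uU\Big\|_{H^{k+1+\alpha}_{x'tr}(\Gamma\cap\Psi_{1/2})}\le C
\]
with $C$ universal.
\end{theorem}

\begin{remark}\label{r:statement}
The statement differs from \cite[Theorem 3]{BSZ} in two respects. First, for $k=0$ it is assumed there that $g$ is $C^{1,\alpha}$ jointly in space and time, while $H^{1+\alpha}$ suffices here.

Second, we record that $C$ depends on $\sup_{\Psi_{3/4}}U$. This number is always finite, so no function $U$ is excluded. The dependence is not displayed in \cite{BSZ}, but it enters there when the Schauder estimate is applied to $U$, and it cannot be avoided. Indeed, take $g=0$, $u=U_0/2$ and
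\[
U=c_\lambda U_0\Big(1+e^{\lambda^2t}\,\frac{\sinh\lambda r}{\lambda r}\Big).
\]
Both functions are caloric off $\cP$, and $U(A)=1$ gives $c_\lambda\to2/\sqrt3$ as $\lambda\to\infty$. On $\Gamma$ the quotient equals $[2c_\lambda(1+e^{\lambda^2t})]^{-1}$, and these functions are not equicontinuous at $t=0$.
\end{remark}

The proof takes place near one point $Y\in\Gamma\cap\Psi_{2/3}$. We translate $Y$ to the origin and rotate the $x'$ variables so that the spatial normal to $\Gamma$ at $Y$, pointing away from $\cP$, becomes $e_{n-1}$. In these \emph{local coordinates} the final time is $T=-t_Y\ge0$, and we set
\[
Q_\lambda=\{|x|<\lambda,\ |t|<\lambda^2,\ t\le T\}.
\]
Thus times after $t_Y$ are included, as Definition \ref{d:norm} requires. No constant will depend on $T$. By \eqref{e:dist}, $r\le C|X|$.

We write $F=O(G)$ if $|F|\le CG$ in $Q_c\setminus\cP$, with $c$ and $C$ universal. The radius $c$ will be decreased finitely many times, and ``small $\lambda$'' means $\lambda\le c$. Unless another bound is displayed, all polynomials have universally bounded degree and norm, both in hypotheses and in conclusions. A function is \emph{admissible} if it is continuous in $Q_c$, even, zero on $\cP$, and $O(1)$.

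Theorem \ref{T:main} is a consequence of the following Schauder estimate.

\begin{theorem}\label{T:schauder}
Let $v$ be admissible, and suppose that
\[
Hv=\frac{U_0}r\big(R(x',t,r)+O(|X|^{k+\alpha})\big)
\]
for a polynomial $R$. Then $a=\lim_{X\to0}v/U_0$ exists. Put $N=k$ if $a\ne0$, and $N=k+1$ if $a=0$. There is a polynomial $P$ of degree at most $N$ such that
\[
\frac v{U_0}=P(x',t,r)+O(|X|^{N+\alpha}).
\]
\end{theorem}

The model for Theorem \ref{T:schauder} is the straight slit $\cP_0=\{x_n=0,\ x_{n-1}\le0\}$. Write $x_{n-1}+ix_n=\rho e^{i\theta}$ with $|\theta|\le\pi$, and let
\[
V=\rho^{1/2}\cos(\theta/2)=\sqrt{(x_{n-1}+\rho)/2}.
\]
For $m\ge0$ define
\[
\cW_m=\{VP(x',t,\rho):\ P\text{ homogeneous of degree }m\},\qquad \cF_m=\rho^{-1}\cW_m,
\]
and let $\cW_{-1}=\cF_{-1}=\{0\}$. These spaces are normed by $\|P\|$, and our convention on bounded norms applies to their elements. We call $W\in\cW_m$ caloric if $HW=0$ off $\cP_0$. For example, $V$ is caloric.

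\begin{theorem}\label{T:straight}
Let $h\in C(Q_\lambda)$ be even, zero on $\cP_0$ and caloric off $\cP_0$, with $|h|\le1$. For each $m\ge-1$ there are caloric $W_l\in\cW_l$, $0\le l\le m$, such that
\[
\|W_l\|\le C\lambda^{-l-1/2},\qquad \Big|h-\sum_{l=0}^mW_l\Big|\le C\Big(\frac{|X|}\lambda\Big)^{m+3/2}\quad\text{in }Q_\lambda,
\]
where $C=C(n,m)$.
\end{theorem}

We use only classical facts about the heat equation: the comparison principle, Perron's method, interior estimates, the interior Harnack inequality, and the Lipschitz bound and Hopf lemma on a hyperplane. Comparisons will be localized at a point $X_0$ by means of
\[
q(X)=|x-x_0|^2+t_0-t,\qquad \Omega_\lambda(X_0)=\{q<\lambda^2,\ t\le t_0\}.
\]
Note that $Hq=2n+1$, and that the closure of $\Omega_\lambda(X_0)$ lies in $Q_{2\lambda}$ when $X_0\in Q_\lambda$.

\section{Boundary Harnack inequality}\label{S:boundaryHar}

We first deduce Theorem \ref{T:main} from Theorem \ref{T:schauder} and a lower bound for $U$. Theorems \ref{T:straight} and \ref{T:schauder} are proved afterwards.

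The point $A$ is earlier than the closure of $\Psi_{7/10}$. Hence evenness and a Harnack chain through $\{x_n>0\}$ give, for each $\eta>0$,
\begin{equation}\label{e:chain}
U\ge c(\eta)\quad\text{in }\Psi_{7/10}\cap\{\dist(\cdot,\cP)\ge\eta\}.
\end{equation}
Near the edge we have the following bound, which is proved below together with the other barrier estimates.

\begin{lemma}\label{L:hopf}
Let $U$ be as in Theorem \ref{T:main}. In local coordinates, $U\ge cU_0$ in $Q_c$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
Use local coordinates at $Y\in\Gamma\cap\Psi_{2/3}$. Theorem \ref{T:schauder} applies to both $u$ and $U$. It shows that $u/U_0$ has a limit $a$ at the origin, with $|a|\le C$, and that
\[
U/U_0=S(x',t,r)+O(|X|^{k+\alpha})
\]
for a polynomial $S$. By Lemma \ref{L:hopf}, $S(0)\ge c$. Put $b=a/S(0)$ and $v=u-bU$. Then $Hv=Hu$, and $v/U_0\to0$ at the origin. Theorem \ref{T:schauder} therefore gives
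\[
v/U_0=P(x',t,r)+O(|X|^{k+1+\alpha}),\qquad P(0)=0.
\]
Since $P=O(|X|)$,
\[
\frac uU-b-\frac PS=\frac{S\,(v/U_0-P)-P\,(U/U_0-S)}{S\,U/U_0}=O(|X|^{k+1+\alpha}).
\]
Replace the rational function $P/S$ of $(x',t,r)$ by its Taylor polynomial of degree $k+1$. This proves the required estimate within a universal distance of $Y$.

At larger distances it is enough to know that $|u|\le CU$ in $\Psi_{5/8}$. We have just proved this near $\Gamma$, and \eqref{e:chain} gives it away from $\cP$. Near each remaining point, $\cP$ coincides with $\{x_n=0\}$ and $Hu$ is bounded. There $|u|\le C|x_n|$ by the Lipschitz bound, and $U\ge c|x_n|$ by \eqref{e:chain} and the Hopf lemma.
\end{proof}

The straight slit is handled by separation of variables. Each angular mode becomes an ordinary caloric function in a space of higher dimension.

\begin{proof}[Proof of Theorem \ref{T:straight}]
By scaling we take $\lambda=1$. It suffices to prove the estimate in $Q_{1/4}$. For $j\ge0$ put $\kappa=j+\frac12$ and
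\[
h_j(x'',\rho,t)=\frac1\pi\int_{-\pi}^{\pi}h\cos\kappa\theta\,d\theta.
\]
The functions $\cos\kappa\theta$ are an orthogonal basis of the even functions in $L^2(-\pi,\pi)$, so $h=\sum_jh_j\cos\kappa\theta$. Where $\rho>0$, odd reflection shows that $h$ is smooth up to each side of $\cP_0$. Both $h$ and $\cos\kappa\theta$ vanish at $\theta=\pm\pi$, so we may integrate by parts twice in $\theta$. Regarding $h_j$ as a continuous function on $Q_1$ that does not depend on $\theta$, we obtain
\begin{equation}\label{e:mode}
Hh_j=\kappa^2\rho^{-2}h_j\ \text{ for }\rho>0,\qquad h_j=0\ \text{ for }\rho=0,\qquad |h_j|\le2.
\end{equation}

\emph{Step 1: the modes with $\kappa\ge m+n+3$.} Let $\sigma=\kappa-n\ge2$, and let $X_0\in Q_{1/2}$ lie on $\{\rho=0\}$. In $\Omega_{1/2}(X_0)$ we have $|\nabla q|^2\le4q$ and $\rho^2\le q$. Thus
\[
H(q^{\sigma/2})\le\sigma(\sigma+n)\,q^{\sigma/2-1}\le\kappa^2\rho^{-2}q^{\sigma/2}.
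\]
Comparison for the operator $H-\kappa^2\rho^{-2}$ in $\Omega_{1/2}(X_0)\cap\{\rho>0\}$ gives $|h_j|\le2(4q)^{\sigma/2}$. For $X\in Q_{1/4}$, the choice $X_0=(x'',0,0,t)$ yields $|h_j(X)|\le2(2\rho)^{\kappa-n}$. These modes therefore add up to at most $C\rho^{m+3}$.

\emph{Step 2: the finitely many other modes.} By \eqref{e:mode}, $\phi=\rho^{-\kappa}h_j$ solves
\[
\Delta_{x''}\phi+\phi_{\rho\rho}+\frac{2j+2}{\rho}\phi_\rho-\phi_t=0.
\]
That is, $\phi(x'',|z|,t)$ is caloric for $z\in\R^{2j+3}\setminus\{0\}$. Since $|\phi|\le2|z|^{-\kappa}$, its $L^1$ norm is bounded, and
\[
\varepsilon^{-2}\int_{\{|z|<\varepsilon\}}|\phi|\le C\varepsilon^{\kappa}\to0\qquad\text{as }\varepsilon\to0.
\]
Cutting off test functions at $|z|\sim\varepsilon$ shows that $\phi$ is caloric across $\{z=0\}$. So $\phi$ is smooth, with interior bounds for all its derivatives.

Expand $\phi$ at the origin up to degree $m$, with remainder at most $C|X|^{m+1}$. The homogeneous term of degree $i$ is caloric and invariant under rotations of $z$, so it is a polynomial in $(x'',\rho^2,t)$. Moreover $\rho^\kappa\cos\kappa\theta\in\cW_j$, because
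\begin{equation}\label{e:cheb}
\frac{\cos(j+\frac12)\theta}{\cos(\theta/2)}\ \text{ is a polynomial of degree exactly $j$ in }\cos\theta.
\end{equation}
The product of the two is a caloric element of $\cW_{i+j}$. Let $W_l$ be the sum of these products over $i+j=l$. The products with $i+j>m$ and the remainders contribute at most $C|X|^{m+3/2}$ to $h$.
\end{proof}

We now prepare the proof of Theorem \ref{T:schauder}. By \eqref{e:cheb}, the space $\cW_m$ is spanned by the functions
\[
p(x'',t)\,\omega_{lj},\qquad \omega_{lj}=\rho^{l+1/2}\cos(j+\tfrac12)\theta,\qquad 0\le j\le l\le m,
\]
with $p$ a homogeneous polynomial of degree $m-l$. In polar coordinates,
\[
\rho\,H(p\,\omega_{l+1,j})=\big[(l+\tfrac32)^2-(j+\tfrac12)^2\big]\,p\,\omega_{lj}+(Hp)\,\omega_{l+2,j}.
\]
The bracket is positive and $Hp$ has lower degree than $p$. Induction on the degree of $p$ gives
\begin{equation}\label{e:onto}
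\cF_{m-1}\subset H\cW_m\qquad(m\ge0).
\end{equation}
The spaces are finite dimensional, so preimages can be chosen with bounded norm. From the spanning set and $\D_{n-1}V=V/(2\rho)$ we also see that, for $W\in\cW_m$ and $i\le n-2$,
\begin{equation}\label{e:derivatives}
\D_{n-1}W\in\cF_m,\qquad \D_i\D_{n-1}W\in\cF_{m-1},\qquad |\nabla^2W|\le C\rho^{-3/2}|X|^m.
\end{equation}

To carry these functions over to the curved slit we need a distance that can be differentiated twice. Its construction is left to the end of the section.

\begin{lemma}\label{L:distance}
There is an even continuous function $D$ on $Q_c$, of class $C^2$ in $x$ and $C^1$ in $t$ off $\Gamma$, such that
\begin{gather*}
D=d+O(r^{1+\alpha})=x_{n-1}+O(|X|^{1+\alpha}),\\
\nabla D=\nu+O(r^\alpha)=e_{n-1}+O(|X|^\alpha),\qquad HD=O(r^{\alpha-1}),
\end{gather*}
where $\nu=\nu(X)$ is a unit vector orthogonal to $e_n$. If $k\ge1$, then $D=d$ and $\|d\|_{H^{k+1+\alpha}(Q_c)}\le C$.
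\end{lemma}

For a function $W$ on the straight slit domain, write
\[
\ov W(X)=W(x'',D(X),x_n,t).
\]
On $\{x_n=0\}$ the functions $D$ and $d$ have the same sign near the origin. Hence, for $W\in\cW_m$, the function $\ov W$ is admissible, and $H\ov W$ is defined classically off $\cP$. Since $|\D_{n-1}\log\rho|\le1/\rho$ and $\D_{n-1}\log V=1/(2\rho)$,
\begin{equation}\label{e:comparable}
\ov\rho=r\,(1+O(r^\alpha)),\qquad \ov V=U_0\,(1+O(r^\alpha)).
\end{equation}
Errors in the equation will be measured by
\[
E_m=r^{\alpha-3/2}|X|^m.
\]
Since $r\le C|X|$,
\begin{equation}\label{e:absorb}
r^{-1/2}|X|^{m-1+\alpha}=O(E_m),\qquad \ov F=O(E_m)\ \text{ for }F\in\cF_l,\ l\ge m.
\end{equation}

\begin{lemma}\label{L:transplant}
Let $W\in\cW_m$ and let $R$ be a polynomial. For a suitable polynomial $P$ and suitable $F_l,F_l'\in\cF_l$,
\begin{gather}
\ov W=W+O(|X|^{m+(1+\alpha)/2}),\qquad U_0=V+O(|X|^{(1+\alpha)/2}),\label{e:close}\\
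\ov W/U_0=P(x',t,r)+O(|X|^{m+k+\alpha}),\label{e:poly}\\
H\ov W=\ov{HW}+\sum_{l=m}^{m+k-1}\ov{F_l}+O(E_{m+k}),\label{e:HW}\\
\frac{U_0}r\big(R(x',t,r)+O(|X|^{k+\alpha})\big)=\sum_{l=0}^k\ov{F_l'}+O(E_{k+1}).\label{e:rhs}
\end{gather}
In particular, $H\ov W=O(E_m)$ if $W$ is caloric.
\end{lemma}

The error in \eqref{e:HW} is $O(E_{k+1})$ as soon as $m\ge1$. This is the source of the extra order in Theorem \ref{T:schauder}.

\begin{proof}
Both $D$ and $d$ equal $x_{n-1}+O(|X|^{1+\alpha})$. As $V$ is $\frac12$-H\"older and $\rho$ is Lipschitz, \eqref{e:close} follows. The chain rule gives
\begin{equation}\label{e:chainrule}
\begin{split}
H\ov W-\ov{HW}={}&2\sum_{i\le n-2}\D_iD\;\ov{\D_i\D_{n-1}W}+HD\;\ov{\D_{n-1}W}\\
&+2\,\D_nD\;\ov{\D_n\D_{n-1}W}+(|\nabla D|^2-1)\,\ov{\D_{n-1}^2W}.
\end{split}
\end{equation}

Suppose that $k=0$. By Lemma \ref{L:distance}, the four coefficients on the right are $O(|X|^\alpha)$, $O(r^{\alpha-1})$, $O(r^\alpha)$ and $O(r^\alpha)$, in this order. By \eqref{e:derivatives} and \eqref{e:absorb}, each term is $O(E_m)$, which is \eqref{e:HW}. Formulas \eqref{e:poly} and \eqref{e:rhs} follow from \eqref{e:comparable}, \eqref{e:absorb} and $D=x_{n-1}+O(|X|^{1+\alpha})$, with $W=VP$ and $F_0'=R(0)V/\rho$.

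Suppose that $k\ge1$. Then $D=d$, $\ov\rho=r$ and $\ov V=U_0$, and the second line of \eqref{e:chainrule} vanishes. By Taylor's formula,
\[
d=x_{n-1}+p(x',t)+O(|X|^{k+1+\alpha}),
\]
where $p$ has only terms of degree at least $2$. Inserting this in $\ov W/U_0$ gives \eqref{e:poly}. Conversely, repeated substitution of $x_{n-1}=d-p+O(|X|^{k+1+\alpha})$ into $p$ expresses $x_{n-1}$ as a polynomial in $(x'',d,t)$, up to the same error. With \eqref{e:absorb}, this gives \eqref{e:rhs}.

It also lets us write Taylor expansions in the variables $(x'',d,t)$. For $i\le n-2$, that of $\D_id$ has terms of degrees $1,\dots,k$ and remainder $O(|X|^{k+\alpha})$. That of $Hd$ has terms of degrees $0,\dots,k-1$ and remainder $O(|X|^{k-1+\alpha})$. Insert both in \eqref{e:chainrule} and use \eqref{e:derivatives}. The polynomial terms give the sum in \eqref{e:HW}. The remainders give $O(r^{-1/2}|X|^{m+k-1+\alpha})$, which is $O(E_{m+k})$.
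\end{proof}

Next we construct the barriers. Lemma \ref{L:transplant} gives $H\ov V=O(r^{\alpha-3/2})$. From $|\nabla V|^2=1/(4\rho)$ and $\nabla D=\nu+O(r^\alpha)$ we get $|\nabla\ov V|^2\ge c/r$. Since $\ov V\le Cr^{1/2}$, it follows that in $Q_c\setminus\cP$
\begin{equation}\label{e:sub}
H(\ov V^{1+\alpha})=(1+\alpha)\ov V^\alpha H\ov V+\alpha(1+\alpha)\ov V^{\alpha-1}|\nabla\ov V|^2\ge c\,r^{(\alpha-3)/2}.
\end{equation}
For small $\lambda$ we have $\ov V\le2\lambda^{1/2}$ and $r\le C\lambda$ in $Q_\lambda$, and so
\[
H\big(2\ov V-\lambda^{-\alpha/2}\ov V^{1+\alpha}\big)\le(C-c\lambda^{-\alpha})\,r^{\alpha-3/2}.
\]
Thus a universal multiple $B_\lambda$ of $2\ov V-\lambda^{-\alpha/2}\ov V^{1+\alpha}$ satisfies, for small $\lambda$,
\begin{equation}\label{e:super}
0\le B_\lambda\le CU_0,\qquad HB_\lambda\le-\lambda^{-\alpha}r^{\alpha-3/2}\qquad\text{in }Q_\lambda\setminus\cP.
\end{equation}

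\begin{proof}[Proof of Lemma \ref{L:hopf}]
Let $\psi=\ov V+\ov V^{1+\alpha}$. By \eqref{e:sub}, we can fix a small universal $\lambda$ such that $\psi\le1$ and $H\psi\ge2n+1$ in $Q_{2\lambda}\setminus\cP$. By \eqref{e:dist} and \eqref{e:chain}, there is a universal $c_0$ with $U\ge c_0$ on $Q_{2\lambda}\cap\{\psi\ge\lambda^2\}$.

Let $X_0\in Q_\lambda$. The function $c_0(\psi-q)$ is a subsolution in $\Omega_\lambda(X_0)\setminus\cP$, and it is at most $U$ on $\cP$ and on $\{q=\lambda^2\}$. Hence $U(X_0)\ge c_0\psi(X_0)\ge cU_0(X_0)$.
\end{proof}

\begin{lemma}\label{L:upper}
Let $v$ be admissible, with $Hv=O(E_m)$ and $v=O(|X|^\beta)$, where $0\le\beta\le m+\frac12+\alpha$. Then, for all small $\lambda$,
\[
|v|\le C\lambda^{\beta-1/2}U_0\quad\text{in }Q_\lambda.
\]
\end{lemma}

\begin{proof}
In $Q_{2\lambda}\setminus\cP$ the function $w=\lambda^{1/2-\beta}v$ satisfies $|w|\le C_1\lambda^{1/2}$ and $|Hw|\le C_1\lambda^{-\alpha}r^{\alpha-3/2}$. Also $\lambda^{-3/2}\le C\lambda^{-\alpha}r^{\alpha-3/2}$ there. Let $X_0\in Q_\lambda$. For a large universal $C_2$, \eqref{e:super} and the comparison principle give
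\[
|w|\le C_2B_{2\lambda}+C_1\lambda^{-3/2}q\quad\text{in }\Omega_\lambda(X_0)\setminus\cP.
\]
Evaluate this at $X_0$, where $q=0$.
\end{proof}

The next proposition produces one term of the expansion.

\begin{proposition}\label{P:term}
Let $0\le m\le k+1$, and let $v$ be admissible with $Hv=O(E_m)$. If $m\ge1$, assume also that $v=O(|X|^{m-1/2+\alpha})$. Then there is a caloric $W\in\cW_m$ such that
\[
v=\ov W+O(U_0|X|^{m+\alpha}).
\]
\end{proposition}

We reach the final exponent in steps of length at most $\alpha/2$.

\begin{lemma}\label{L:improve}
Let $v$ be admissible, with $Hv=O(E_m)$ and $v=O(|X|^\beta)$, $\beta\ge0$. Suppose that
\[
m-\tfrac12<\beta<\gamma\le\min\big\{\beta+\tfrac\alpha2,\ m+\tfrac12+\alpha\big\},\qquad\gamma\ne m+\tfrac12.
\]
Then $v=\ov W+O(|X|^\gamma)$ for some caloric $W\in\cW_m$. The constants may depend on $\beta$ and $\gamma$.
\end{lemma}

\begin{proof}
\emph{Step 1: comparison with the straight slit.} Let $\lambda$ be small. By Lemma \ref{L:upper}, $|v|\le KU_0$ on the closure of $Q_\lambda$, with $K=C\lambda^{\beta-1/2}$. Let $h_\lambda$ be the caloric function in $Q_\lambda\setminus\cP_0$ whose values on $\cP_0$ and on the parabolic boundary $\D_pQ_\lambda$ are
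\[
\max\{-KV,\ \min\{v,KV\}\}.
\]
It exists by Perron's method, with the caloric functions $\pm KV$ as barriers on $\cP_0$. It is even, and $|h_\lambda|\le KV$.

On $\D_pQ_\lambda\cup\cP_0$ we have $|v-h_\lambda|=(|v|-KV)^+$. On $\cP$ we have $v=U_0=0$, so that $|v-h_\lambda|\le KV$. In both cases \eqref{e:close} gives
\[
|v-h_\lambda|\le K|U_0-V|\le C\lambda^{\beta+\alpha/2}.
\]
Off $\cP\cup\cP_0$ we have $|H(v-h_\lambda)|\le C\lambda^mr^{\alpha-3/2}$. By \eqref{e:super} and comparison,
\begin{equation}\label{e:approx}
|v-h_\lambda|\le C\lambda^{\beta+\alpha/2}+C\lambda^{m+\alpha}B_\lambda\le C\lambda^\gamma\quad\text{in }Q_\lambda.
\end{equation}

\emph{Step 2: summation over scales.} Fix a small universal $\lambda_0$, and let $\lambda_i=2^{-i}\lambda_0$. Put $w_0=h_{\lambda_0}$ and $w_i=h_{\lambda_i}-h_{\lambda_{i-1}}$ for $i\ge1$. By \eqref{e:approx}, $|w_i|\le C\lambda_i^\gamma$ in $Q_{\lambda_i}$. Choose $s\in\{m-1,m\}$ with $s+\frac12<\gamma<s+\frac32$. Theorem \ref{T:straight}, applied to $w_i$ up to order $s$, gives caloric $W_{il}\in\cW_l$, $0\le l\le s$, with $\|W_{il}\|\le C\lambda_i^{\gamma-l-1/2}$. The series
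\[
W=\sum_{l=0}^s\sum_{i\ge0}W_{il}
\]
therefore converges, and its homogeneous components are caloric and have bounded norm. (If $s=-1$, then $W=0$.) Since $h_{\lambda_j}=\sum_{i\le j}w_i$, we have in $Q_{\lambda_j}$
\begin{align*}
|v-W|&\le|v-h_{\lambda_j}|+\sum_{i\le j}\Big|w_i-\sum_{l=0}^sW_{il}\Big|+\sum_{i>j}\sum_{l=0}^s|W_{il}|\\
&\le C\lambda_j^\gamma+C\sum_{i\le j}\lambda_i^\gamma\Big(\frac{\lambda_j}{\lambda_i}\Big)^{s+3/2}+C\sum_{i>j}\lambda_i^\gamma\Big(\frac{\lambda_j}{\lambda_i}\Big)^{s+1/2}\le C\lambda_j^\gamma.
\end{align*}
Thus $v=W+O(|X|^\gamma)$.

It follows that $W=O(|X|^\beta)$, so its components of homogeneity $l+\frac12<\beta$ vanish. Hence $W\in\cW_m$, and $W=0$ if $\beta>m+\frac12$. If $\beta\le m+\frac12$, then $\gamma\le m+\frac{1+\alpha}2$, and \eqref{e:close} allows us to replace $W$ by $\ov W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:term}]
Let $\beta_0=0$ if $m=0$, and $\beta_0=m-\frac12+\alpha$ otherwise. Fix exponents $\beta_0<\beta_1<\dots<\beta_J=m+\frac12+\alpha$ that avoid $m+\frac12$ and have gaps at most $\alpha/2$. Apply Lemma \ref{L:improve} to each consecutive pair, each time subtracting from $v$ the function $\ov W$ that it provides. By Lemma \ref{L:transplant}, this preserves the condition $Hv=O(E_m)$. After $J$ steps we have $v-\ov W=O(|X|^{m+1/2+\alpha})$ for a caloric $W\in\cW_m$. Now apply Lemma \ref{L:upper} to $v-\ov W$, with $\lambda=2|X|$.
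\end{proof}

\begin{proof}[Proof of Theorem \ref{T:schauder}]
Since $Hv=O(E_0)$, Proposition \ref{P:term} gives $W_0=aV$ such that $v=\ov{W_0}+O(U_0|X|^\alpha)$. By \eqref{e:comparable}, $a=\lim_{X\to0}v/U_0$. This determines $N$.

We construct $W_m\in\cW_m$, for $m\le N$, so that $v_m=v-\ov{W_0}-\dots-\ov{W_m}$ satisfies
\begin{equation}\label{e:induction}
v_m=O(U_0|X|^{m+\alpha}),\qquad Hv_m=\sum_{l=m}^{N-1}\ov{F_l}+O(E_N),
\end{equation}
with $F_l\in\cF_l$ depending on $m$. Terms with $l\ge N$ are always absorbed in the error by \eqref{e:absorb}.

For $m=0$, the second relation follows from \eqref{e:rhs} and \eqref{e:HW} when $N=k$. When $N=k+1$ we have $W_0=0$, and it follows from \eqref{e:rhs} alone.

Let $1\le m\le N$, and suppose that \eqref{e:induction} holds for $m-1$. By \eqref{e:onto}, there is $G\in\cW_m$ with $HG=F_{m-1}$. By \eqref{e:HW} and \eqref{e:absorb},
\[
H(v_{m-1}-\ov G)=O(E_m),\qquad v_{m-1}-\ov G=O(|X|^{m-1/2+\alpha}).
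\]
Proposition \ref{P:term} gives a caloric $W\in\cW_m$ such that $W_m=G+W$ satisfies the first relation in \eqref{e:induction}. The second follows from \eqref{e:HW}, because $HW_m=F_{m-1}$ and $m+k\ge N$.

For $m=N$ we obtain
\[
\frac v{U_0}=\sum_{m=0}^N\frac{\ov{W_m}}{U_0}+O(|X|^{N+\alpha}).
\]
Every nonzero term of the sum has $m+k\ge N$. Apply \eqref{e:poly} to each of them, and discard the monomials of degree greater than $N$.
\end{proof}

Only the distance function remains to be constructed. For $k=0$ we average the distances to the tangent planes, as in Whitney's extension theorem, using the inverse-distance weights of Shepard's interpolation.

\begin{proof}[Proof of Lemma \ref{L:distance}]
We work in the original coordinates, near $Y$. For $Z\in\Gamma$, let $\nu_Z$ be the unit spatial normal to $\Gamma$ in $\{x_n=0\}$ that points away from $\cP$, and let $\ell_Z(X)=\nu_Z\cdot(x-z)$. Since $g\in H^{1+\alpha}$, any $Z,Z_0\in\Gamma$ satisfy
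\[
|\nu_Z-\nu_{Z_0}|\le C|Z-Z_0|^\alpha,\qquad|\ell_Z(Z_0)|\le C|Z-Z_0|^{1+\alpha}.
\]
Given $X\notin\Gamma$ near $Y$, take for $Z_0$ a nearest point of $\Gamma$ at the same time, and put $\nu(X)=\nu_{Z_0}$. Then $|X-Z_0|=r$ and $\ell_{Z_0}(X)=d$. By \eqref{e:dist}, $|X-Z|$ is comparable to $r+|Z-Z_0|$. From
\[
\ell_Z(X)-\ell_{Z_0}(X)=\ell_Z(Z_0)+(\nu_Z-\nu_{Z_0})\cdot(x-z_0)
\]
we conclude that
\begin{equation}\label{e:planes}
|\nu_Z-\nu_{Z_0}|\le C|X-Z|^\alpha,\qquad|\ell_Z(X)-\ell_{Z_0}(X)|\le C|X-Z|^{1+\alpha}.
\end{equation}
For $Z=Y$ this reads, in local coordinates, $\nu=e_{n-1}+O(|X|^\alpha)$ and $d=x_{n-1}+O(|X|^{1+\alpha})$. So we need only prove the bounds in terms of $r$, and the last assertion of the lemma.

\emph{The case $k\ge1$.} The regularity of $d$ is classical, see \cite[pp.~241--243]{Li}, and we recall the reason. The nearest point $(y,g(y,t))$ solves
\[
y-x''-(x_{n-1}-g(y,t))\nabla g(y,t)=0.
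\]
Near $Y$ the Jacobian in $y$ is at least $\frac12I$, so $y$ is an $H^{k+\alpha}$ function of $(x',t)$. With the derivatives of $g$ evaluated at $(y,t)$,
\[
\nabla d=\nu=\frac{(-\nabla g,1,0)}{\sqrt{1+|\nabla g|^2}}\in H^{k+\alpha},\qquad
\D_td=\frac{-\D_tg}{\sqrt{1+|\nabla g|^2}}\in H^{k-1+\alpha}.
\]
Thus $d\in H^{k+1+\alpha}$ with a universal bound, and $D=d$ has all the stated properties.

\emph{The case $k=0$.} Give $\Gamma$ the measure $dZ=dz''\,dt_Z$. The set $\{|Z-Z_0|\le\lambda\}$ has measure at most $C\lambda^n$, and at least $c\lambda^n$ for small $\lambda$. Hence $\int_\Gamma|X-Z|^{-p}\,dZ$ is comparable to $r^{n-p}$ for each $p>n$. Set $D=0$ on $\Gamma$, and off $\Gamma$ set
\[
D(X)=\int_\Gamma\ell_Z(X)\,\chi(X,Z)\,dZ,\qquad
\chi(X,Z)=\frac{|X-Z|^{-n-2}}{\int_\Gamma|X-Z'|^{-n-2}\,dZ'}.
\]
This function is even, and smooth off $\Gamma$. The weight has integral $1$, and, with derivatives taken in $X$,
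\[
r|\nabla\chi|+r^2|H\chi|\le C\chi,\qquad \int_\Gamma|X-Z|^s\chi\,dZ\le Cr^s\quad(s=\alpha,\ 1+\alpha).
\]
Keep $Z_0$ fixed and differentiate the identity $D-\ell_{Z_0}=\int_\Gamma(\ell_Z-\ell_{Z_0})\chi\,dZ$. At the point $X$, \eqref{e:planes} gives
\[
|D-d|+r|\nabla D-\nu|+r^2|HD|\le Cr^{1+\alpha}.\qedhere
\]
\end{proof}

\section{Higher regularity of the free boundary}\label{S:HR}

For completeness we include the application made in \cite[Section 4]{BSZ}. Let $v$ solve the parabolic Signorini problem with zero obstacle on a flat thin space:
\begin{gather*}
Hv=0\quad\text{in }\Psi_1\cap\{x_n>0\},\\
v\ge0,\quad \D_nv\le0,\quad v\,\D_nv=0\quad\text{on }\Psi_1\cap\{x_n=0\}.
\end{gather*}
Extend $v$ evenly. The free boundary is the boundary, relative to $\{x_n=0\}$, of the coincidence set $\{x_n=0,\ v=0\}$. A free boundary point is \emph{regular} if the truncated frequency of \cite{DGPT} has limit $3/2$ there.

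We take the following facts from \cite[Section 11]{DGPT} and, for the statements about time derivatives, from \cite{PZ} (see also \cite{ACM}). After moving a regular point to the origin, rotating the $x'$ variables and dilating:
\begin{enumerate}
\item[(i)] the coincidence set in $\Psi_1$ is a slit $\cP$, with $g\in H^{1+\alpha}$ for some $\alpha\in(0,1)$;
\item[(ii)] the functions $\D_1v,\dots,\D_{n-1}v$ and $\D_tv$ are continuous in $\Psi_1$, zero on $\cP$ and caloric off $\cP$;
\item[(iii)] $\D_{n-1}v>0$ in $\Psi_1\setminus\cP$.
\end{enumerate}

\begin{theorem}[\cite{BSZ}]
In a backward parabolic neighborhood of a regular point, the free boundary is $C^\infty$ in space and time.
\end{theorem}

\begin{proof}
Suppose that $\Gamma\cap\Psi_1$ is locally of class $H^{k+1+\alpha}$. This holds for $k=0$ by (i). Let $\D$ be one of $\D_1,\dots,\D_{n-2},\D_t$. By (ii) and (iii), Theorem \ref{T:main} applies in small cylinders, after scaling and normalization, to $u=\D v$ and $U=\D_{n-1}v$. In particular $u/U$ extends continuously to $\Gamma$.

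In the expansions of $u/U$, put $r=0$ and $x_{n-1}=g(x'',t)$, and expand $g$. At every point the trace of $u/U$ then agrees with a polynomial in $(x'',t)$ to order $k+1+\alpha$, with locally uniform constants. By Campanato's characterization of H\"older spaces, the trace is locally in $H^{k+1+\alpha}$.

By (iii), the level sets $\{v=\varepsilon\}$ in $\{x_n=0\}$ are locally the graphs of $C^1$ functions $g^\varepsilon$, which decrease to $g$ locally uniformly as $\varepsilon\downarrow0$. On these graphs $\D g^\varepsilon=-u/U$. In the limit, $\D g$ is the trace of $-u/U$. Hence $\nabla g$ and $\D_tg$ are locally in $H^{k+1+\alpha}$, so that $g$ is locally in $H^{k+2+\alpha}$. Induction on $k$ finishes the proof.
\end{proof}

\end{document}
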